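\documentclass[11pt]{report}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\csch}{csch}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainquestion}{Main problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Quantum graphs and their isospectral deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\chapter*{Abstract}

We show that connected quantum graphs with the standard Laplacian can be deformed continuously without changing the spectrum. In particular, an isospectral family can be uncountable. The example is explicit and has $17$ edges.

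We show that any such deformation needs a leaf, a cycle and a vertex whose degree is divisible by four. Only finitely many quantum graphs are isospectral to a given tree. For leafless graphs with first Betti number $\beta$ we determine the order of growth of the largest isospectral family: its size lies between $\beta^{(1/2-o(1))\beta}$ and $(4\beta)^{4\beta}$.

\chapter{Introduction}

Once we know that the spectrum does not determine a space, we can ask how much freedom it leaves. For hyperbolic surfaces only finitely many possibilities remain. For general Riemannian manifolds the metric can sometimes be deformed continuously while every eigenvalue stays fixed.

Quantum graphs have so far appeared to behave like hyperbolic surfaces. Their geometry is described by finitely many edge lengths, and an exact trace formula ties these lengths to the spectrum. Our main result says that they admit isospectral deformations nevertheless. The remaining results say where such deformations cannot occur and how large isospectral families are in those cases.

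Throughout, a quantum graph is a finite connected graph with positive edge lengths, and its spectrum is that of $-d^2/dx^2$ with Kirchhoff conditions at every vertex. At a leaf this is the Neumann condition. Loops and multiple edges are allowed. Vertices of degree $2$ are suppressed, and we leave aside the circle. Thus an isometry is the same as a length preserving graph isomorphism. The members of a family are counted up to isometry.

\section{History}

\subsection{Manifolds}

The first continuous isospectral deformations of closed manifolds are due to Gordon and Wilson \cite{GW84}. A family of isospectral hyperbolic surfaces of genus $g$, on the other hand, has at most $e^{720g^2}$ members by a theorem of Buser \cite{Bu92}. Parlier \cite{Pa18} improved this to $g^{154g}$, while Brooks, Gornet and Gustafson \cite{BGG98} constructed families of size $g^{c\log g}$.

\subsection{Quantum graphs}

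Gutkin and Smilansky \cite{GS01} showed that the spectrum distinguishes simple graphs with rationally independent edge lengths, see also \cite{KN05}. Isospectral examples were found in \cite{vB01}, \cite{GS01} and \cite{BPB09}. More recent constructions are \cite{KM21}, \cite{Pi21}, \cite{LFP22} and \cite{KF25}, and some of them give arbitrarily large finite families. They often contain free parameters, but these move the common spectrum along with the graphs. We know of no earlier infinite family with one fixed spectrum.

The starting point of this work is the thesis of Rueckriemen \cite{Ru11}. He proved that isospectral families of leafless graphs are finite. If the shortest edge has length $1$ and the total length is $\LL$, he bounded their size by $e^{7\LL\log\LL}$, and he obtained families of size exponential in $\LL$. His proof rests on the positivity of certain coefficients in the trace formula, which is lost when there are leaves. For graphs with leaves he remarked, without proof, that the edge lengths of an isospectral partner are still $2^{-k}\mathbb{N}$-linear combinations of the original ones for some $k$. This would make every isospectral family countable.

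\section{Overview}

We are concerned with the following.

\begin{mainquestion}
How many quantum graphs can share one spectrum? In particular, is this number always finite?
\end{mainquestion}

Chapter 2 recalls the secular determinant, which is the form in which we use the spectrum. In Chapter 3 we answer the second question in the negative.

\begin{theorem}\label{main}
For every $\beta\ge4$ there is a connected graph with first Betti number $\beta$ and a continuous one-parameter family of edge lengths on it such that the resulting quantum graphs are isospectral and pairwise non-isometric.
\end{theorem}

For $\beta=4$ the graph is shown in Figure \ref{picture}, and we compute its spectrum in closed form. The example also disproves the remark from \cite{Ru11} mentioned above.

In Chapter 4 we prove two finiteness theorems that allow leaves.

\begin{theorem}\label{trees}
Let $G$ be a quantum tree with $E$ edges. Every quantum graph isospectral to $G$ is a tree with at most $5E$ edges, and there are at most $e^{70E^2}$ of them.
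\end{theorem}

\begin{theorem}\label{degrees}
Let $\Gamma$ be a combinatorial graph in which no vertex degree is divisible by $4$. Then only finitely many choices of edge lengths on $\Gamma$ have a given spectrum.
\end{theorem}

In Chapter 5 we return to leafless graphs. For $\beta\ge2$ let $N(\beta)$ be the supremum of the sizes of isospectral families of leafless quantum graphs with first Betti number $\beta$. We bound it without reference to the edge lengths, as Buser did for surfaces, and we show that the bound is optimal up to the constant in the exponent.

\begin{theorem}\label{leafless}
We have $N(\beta)\le(4\beta)^{4\beta}$ for all $\beta\ge2$, and $N(\beta)\ge\beta^{(1/2-o(1))\beta}$ as $\beta\to\infty$.
\end{theorem}

Together these theorems show that a graph can be deformed isospectrally only if it has a cycle, a vertex of degree divisible by $4$ and a leaf. We do not know whether deformations exist for $\beta=1,2,3$. We also leave open whether the number of edges is bounded in every isospectral family.

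\chapter{The secular determinant}

The material in this chapter is known, see \cite{KS99}, \cite{ACDMT00}, \cite{Fr06} and \cite{Ku08}. We include short proofs to fix the normalizations.

Let $G$ have $V$ vertices with degrees $d_v$ and $E$ edges with lengths $l_e$. We write $\LL=\sum_e l_e$ and $\beta=E-V+1$. A bond is an oriented edge, and $\overline b$ is the reversal of the bond $b$.

\begin{definition}
The {\bf scattering matrix} $S$ is the orthogonal $2E\times 2E$ matrix with
\[
S_{b'b}=\frac{2}{d_v}-\delta_{b',\overline b}
\]
if $b$ ends and $b'$ starts at the same vertex $v$, and $S_{b'b}=0$ otherwise. Given variables $z_e$, let $Z$ be the diagonal matrix with entry $z_e$ at both bonds of $e$. We set
\[
P(z)=\det(I-SZ),\qquad \zeta(s)=P\big((e^{-sl_e})_e\big)
\]
and call $\zeta$ the {\bf secular determinant} of $G$.
\end{definition}

The polynomial $P$ depends only on the combinatorial graph. It has degree at most $2$ in each variable, and $P(0)=1$.

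\begin{theorem}[\cite{KS99}, \cite{BK13}]\label{secular}
For real $k\neq0$ the multiplicity of $k^2$ as an eigenvalue of $G$ is the order of vanishing of $\zeta$ at $s=ik$.
\end{theorem}

\begin{lemma}\label{same_zeta}
Two quantum graphs are isospectral if and only if they have the same secular determinant.
\end{lemma}
\begin{proof}
The eigenvalue $0$ is always simple, so equal determinants give equal spectra. For the converse, note that $\zeta$ has no zeros off the imaginary axis, because there $SZ$ or its inverse is a strict contraction. So the determinants of isospectral graphs have the same zeros away from $0$. By Hadamard's factorization theorem their quotient is $Cs^me^{\gamma s}$ with $m\in\Z$. Both determinants tend to $1$ as $s\to+\infty$, so the quotient is $1$.
\end{proof}

\begin{definition}
The {\bf vertex matrix} $M(z)$ is the symmetric $V\times V$ matrix of the quadratic form
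\[
\sum_{e=uv}\frac{(1+z_e^2)(f_u^2+f_v^2)-4z_ef_uf_v}{1-z_e^2}.
\]
For $z_e=e^{-sl_e}$ the term of the edge $e$ is
\[
\coth(sl_e)(f_u^2+f_v^2)-2\csch(sl_e)f_uf_v ,
\]
and for these values of $z$ we put $F(s)=\det M\cdot\prod_e\sinh(sl_e)$.
\end{definition}

\begin{lemma}\label{vertex_formula}
We have
\[
P(z)=\frac{\prod_e(1-z_e^2)}{\prod_v d_v}\det M(z),\qquad
\zeta(s)=\frac{2^E}{\prod_v d_v}\,e^{-s\LL}F(s).
\]
\end{lemma}
\begin{proof}
Let $J$ be the reversal of bonds. Let $\partial$ be the $V\times2E$ matrix with $\partial_{vb}=1$ if $b$ starts at $v$ and $\partial_{vb}=0$ otherwise. Then $D=\partial\partial^T$ is the diagonal matrix of degrees and $S=(2\partial^TD^{-1}\partial-I)J$. Using $\det(I-XY)=\det(I-YX)$ we get
\[
\det(I-SZ)=\det(I+JZ)\,\det D^{-1}\,\det\big(\partial(I-JZ)(I+JZ)^{-1}\partial^T\big).
\]
On the two bonds of $e$ the matrix $I+JZ$ has determinant $1-z_e^2$, and $(I-JZ)(I+JZ)^{-1}$ equals $(1+z_e^2-2z_eJ)/(1-z_e^2)$. This gives the first formula, and the second follows from it.
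\end{proof}

\begin{lemma}\label{at_zero}
As $s\to0$ we have
\[
F(s)\sim s^{\beta+1}\LL\sum_T\prod_{e\notin T}l_e ,
\]
where $T$ runs over the spanning trees. The numbers $\LL$ and $\beta$ are spectral invariants.
\end{lemma}
\begin{proof}
The term of the edge $e=uv$ can be written as
\[
\csch(sl_e)(f_u-f_v)^2+\tanh(sl_e/2)(f_u^2+f_v^2).
\]
So $M$ is a weighted Laplacian plus a diagonal matrix of size $O(s)$ with trace asymptotic to $s\LL$. The Laplacian is singular, and by the matrix tree theorem all its cofactors equal $\sum_T\prod_{e\in T}\csch(sl_e)$. This gives the asymptotics, so $\zeta$ vanishes to order $\beta+1$ at $0$. The last term of the exponential sum $\zeta$ is $\det(-S)e^{-2s\LL}$, which determines $\LL$.
\end{proof}

\chapter{An isospectral deformation}

In this chapter we construct the deformation and prove Theorem \ref{main}.

\begin{definition}\label{example}
Let $a,b>0$ and $c=a+b$. The quantum graph $G(a,b)$ consists of
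\begin{enumerate}
\item a path $p_1,v',w_1,v,u_1,q_1$ of five edges of length $a$,
\item a path $p_2,v',w_2,v,u_2,q_2$ of five edges of length $b$, which meets the first path only in $v'$ and $v$,
\item one edge from $u_1$ to $u_2$ and two edges from $w_1$ to $w_2$, all of length $c$,
\item two pendant edges of length $c$ at each of $w_1$ and $w_2$.
\end{enumerate}
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\coordinate (p1) at (-1.8,1.2); \coordinate (p2) at (-1.8,-1.2);
\coordinate (vp) at (0,0);      \coordinate (v) at (5,0);
\coordinate (w1) at (2.5,1.2);  \coordinate (w2) at (2.5,-1.2);
\coordinate (u1) at (7,1.2);    \coordinate (u2) at (7,-1.2);
\coordinate (q1) at (8.8,1.2);  \coordinate (q2) at (8.8,-1.2);
\coordinate (r1) at (2,2.5);    \coordinate (r2) at (3,2.5);
\coordinate (r3) at (2,-2.5);   \coordinate (r4) at (3,-2.5);
\draw[very thick] (p1)--(vp)--(w1)--(v)--(u1)--(q1);
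\draw[very thick,dashed] (p2)--(vp)--(w2)--(v)--(u2)--(q2);
\draw (u1)--(u2);
\draw (w1) to[bend left=25] (w2);
\draw (w1) to[bend right=25] (w2);
\draw (r1)--(w1)--(r2);
\draw (r3)--(w2)--(r4);
\foreach \n in {p1,p2,vp,v,w1,w2,u1,u2,q1,q2,r1,r2,r3,r4} \fill (\n) circle (2pt);
\node[left] at (p1) {$p_1$};  \node[left] at (p2) {$p_2$};
\node[above=3pt] at (vp) {$v'$}; \node[above=3pt] at (v) {$v$};
\node at (3.05,1.35) {$w_1$}; \node at (3.05,-1.35) {$w_2$};
\node[above] at (u1) {$u_1$}; \node[below] at (u2) {$u_2$};
\node[right] at (q1) {$q_1$}; \node[right] at (q2) {$q_2$};
\end{tikzpicture}
\caption{The graph $G(a,b)$. Thick edges have length $a$, dashed edges have length $b$ and thin edges have length $a+b$.}
\label{picture}
\end{figure}

This graph has $17$ edges and $14$ vertices, so $\beta=4$. Eight vertices are leaves, and each of the degrees $3$, $4$ and $6$ occurs twice.

\begin{theorem}\label{formula}
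For $G(a,b)$ we have
\[
F(s)=6\sinh^5(sc)\cosh^3(sc)\big(3\cosh^2(sc)-1\big)\big(9\cosh^2(sc)-1\big).
\]
In particular the spectrum depends only on $c=a+b$. Its positive part consists of the numbers $k^2$, $k>0$, with
\[
\begin{array}{ll}
\sin(kc)=0 & \text{(multiplicity $5$)},\\[2pt]
\cos(kc)=0 & \text{(multiplicity $3$)},\\[2pt]
\cos^2(kc)\in\{\tfrac13,\tfrac19\} & \text{(multiplicity $1$)}.
\end{array}
\]
\end{theorem}

\begin{proof}
Both sides are entire in $s$, so we may assume $s>0$. After rescaling the lengths we may take $s=1$. Put
\[
x=\coth a,\quad y=\coth b,\quad \sigma=x+y,\quad \rho=1+xy,\quad \tau=\tanh^2c
\]
and
\[
K=\begin{pmatrix}\coth c&-\csch c\\-\csch c&\coth c\end{pmatrix},\qquad
\Lambda=\begin{pmatrix}x&0\\0&y\end{pmatrix},\qquad
\xi=\frac1{\sqrt\sigma}\begin{pmatrix}\csch a\\ \csch b\end{pmatrix}.
\]
The matrix $K$ is the contribution of an edge of length $c$. The addition formulas give
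\begin{equation}\label{addition}
\sigma=\frac{\sinh c}{\sinh a\sinh b},\qquad \rho=\sigma\coth c,\qquad \Lambda=K+\xi\xi^T .
\end{equation}
We use the name of a vertex also for its variable in the quadratic form, and we write $p=(p_1,p_2)^T$, $w=(w_1,w_2)^T$ and $u=(u_1,u_2)^T$.

\medskip\noindent\emph{Step 1: eliminating vertices.}
We take Schur complements in $M$ and combine each pivot with the factors $\sinh l_e$ of the edges at the eliminated vertex. Eliminating the leaf of a pendant edge of length $l$ produces the factor $\sinh l\coth l=\cosh l$, and the edge then contributes $\tanh l$ to the diagonal entry of its other end. We do this for $q_1$, $q_2$ and the four leaves attached to $w_1$ and $w_2$.

The four edges at $v$ contribute
\[
w^T\Lambda w+u^T\Lambda u+2\sigma v^2-2\sqrt\sigma\,v\,\xi^T(u+w).
\]
Eliminating $v$ produces the factor $2\sigma\sinh^2a\sinh^2b=2\sinh^2c/\sigma$. By \eqref{addition} it leaves the form
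\[
w^T\Lambda w+u^T\Lambda u-\tfrac12\big(\xi^T(u+w)\big)^2
=w^TKw+u^TKu+\tfrac12\big(\xi^T(u-w)\big)^2 .
\]
The same holds for $v'$, with $p$ in place of $u$. The three remaining edges have length $c$ and give the factor $\sinh^3c$.

Since $\cosh a\cosh b=(\rho-1)\sinh c/\sigma$, we arrive at
\begin{equation}\label{reduced}
F(1)=\frac{4(\rho-1)}{\sigma^3}\,\sinh^8c\,\cosh^4c\;\det Q ,
\end{equation}
where $Q$ is the $6\times6$ matrix of the form
\[
p^TKp+w^TWw+u^TUu+\tfrac12\big(\xi^T(p-w)\big)^2+\tfrac12\big(\xi^T(u-w)\big)^2
\]
with $W=4K+2\tanh c\cdot I$ and $U=2K+\Lambda^{-1}$.

\medskip\noindent\emph{Step 2: a rank two perturbation.}
For a positive definite $2\times2$ matrix $X$ let $g_X=\xi^TX^{-1}\xi$. The matrix $Q$ is a rank two perturbation of $K\oplus W\oplus U$, and $\det K=1$. Hence
\[
\det Q=\frac{\det W\det U}{4}\,
\det\begin{pmatrix}2+g_K+g_W&g_W\\ g_W&2+g_U+g_W\end{pmatrix}
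=\frac{\det W\det U}{4}\,R ,
\]
where
\[
R=(2+g_K)(2+g_U)+g_W(4+g_K+g_U).
\]

\medskip\noindent\emph{Step 3: evaluating the entries.}
By \eqref{addition} we have $(1+g_X)\det X=\det(X+\Lambda-K)$. All the determinants we need are instances of
\[
\det\big(nK+\diag(\delta_1,\delta_2)\big)=n^2+n(\delta_1+\delta_2)\coth c+\delta_1\delta_2 .
\]
We use $\sigma\tanh c=\tau\rho$ and $(1+x^2)(1+y^2)=(\rho-2)^2+\tau\rho^2$. This gives $\det\Lambda=\rho-1$ and
\begin{align*}
\det W&=4(8+\tau), & \det(W+\Lambda-K)&=20+4\tau+(4+2\tau)\rho,\\
\det U&=\frac{6\rho-3}{\rho-1}, & \det(U+\Lambda-K)&=\frac{(2+\tau)\rho^2-3\rho+3}{\rho-1}.
\end{align*}
Therefore
\[
2+g_K=\rho,\qquad
2+g_U=\frac{\rho\big((2+\tau)\rho+3\big)}{6\rho-3},\qquad
g_W=\frac{(2+\tau)\rho-6}{2(8+\tau)} .
\]
Adding the first two gives $4+g_K+g_U=(8+\tau)\rho^2/(6\rho-3)$, so
\[
R=\frac{\rho^2}{6\rho-3}\left((2+\tau)\rho+3+\frac{(2+\tau)\rho-6}{2}\right)
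=\frac{3(2+\tau)\rho^3}{2(6\rho-3)}
\]
and
\[
\det Q=\frac{3(2+\tau)(8+\tau)\rho^3}{2(\rho-1)} .
\]
We insert this into \eqref{reduced}. The factor $\rho-1$ cancels and $\rho/\sigma=\coth c$, so all dependence on the individual lengths $a$ and $b$ disappears:
\[
F(1)=6(2+\tau)(8+\tau)\sinh^5c\,\cosh^7c .
\]
Finally $(2+\tau)\cosh^2c=3\cosh^2c-1$ and $(8+\tau)\cosh^2c=9\cosh^2c-1$. The spectrum is read off using Theorem \ref{secular} and Lemma \ref{vertex_formula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The graphs $G(a,1-a)$ with $0<a\le\frac12$ are isospectral by Theorem \ref{formula}. The shortest edge has length $a$, so they are pairwise non-isometric. This proves the case $\beta=4$.

For $\beta=4+m$ we replace the two pendant edges at $w_1$ by a chain of $m$ double edges that ends in two pendant edges. All the new edges get the length $h=1/(m+1)$. We eliminate the new vertices, starting at the far end. Because
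\[
2\coth h-\frac{4\csch^2h}{2\coth h+2\tanh h'}=2\tanh(h+h'),
\]
and likewise for $sh$ and $sh'$, the chain contributes $2\tanh s$ at $w_1$, just as the two pendant edges did. So $F$ is multiplied by a function that does not depend on $a$, and the graphs remain isospectral. The list of edge lengths still determines $a\in(0,\frac12]$.
\end{proof}

\begin{remark}
The graph $G(\frac12,\frac12)$ has edge lengths $\frac12$ and $1$. It is isospectral to graphs with irrational edge lengths and to graphs with arbitrarily short edges.
\end{remark}

\begin{remark}
Fix $a$ and let $b\to\infty$. Then $\zeta(s)\to1$ for $s>0$, while all $z_e$ off the first path tend to $0$. So $P\equiv1$ if these variables are set to $0$ and the other five are equal. In the trace formula, the orbits confined to the five edges of length $a$ thus cancel at every length.

Equivalently, a path of five equal edges with $2,4,2,1$ half-lines attached at its inner vertices has no nonzero resonances. Davies and Pushnitski \cite{DP11} showed that a graph has fewer resonances than the Weyl law predicts when some vertex meets as many half-lines as edges. Here $v$ and $v'$ are such vertices, and the loss is complete.
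\end{remark}

\chapter{Finiteness for graphs with leaves}

We now turn to obstructions. The first step is to show that infinitely many isospectral choices of edge lengths on one combinatorial graph force an algebraic symmetry of its secular determinant.

\begin{lemma}\label{dichotomy}
Let $\zeta$ be the secular determinant of a quantum graph with $E$ edges. Let $\Gamma$ be a combinatorial graph with $E'$ edges and polynomial $P$, and let $X$ be the set of length functions on $\Gamma$ with secular determinant $\zeta$. Then at least one of the following holds.
\begin{enumerate}
\item The set $X$ has at most $(9^{E'}+3^{E+E'})^{E'}$ elements.
\item There are $l\in X$ and $\phi\in\Z^{E'}$, whose entries have greatest common divisor $1$, such that
\begin{equation}\label{symmetry}
P\big((\omega^{\phi_e}e^{-sl_e})_e\big)=\zeta(s)\qquad\text{for all }\omega\in\C^*,\ s\in\C .
\end{equation}
\end{enumerate}
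\end{lemma}
\begin{proof}
Write $P=\sum_m c_mz^m$ with $m\in\{0,1,2\}^{E'}$. The function $\zeta$ is a sum of at most $3^E$ terms $C_\mu e^{-s\mu}$ with $C_\mu\ne0$. Consider the linear equations
\[
\langle m-m',l\rangle=0\qquad\text{and}\qquad\langle m,l\rangle=\mu
\]
for all such $m$, $m'$ and $\mu$. There are at most $9^{E'}+3^{E+E'}$ of them. If every $l\in X$ is the only solution of the equations it satisfies, then it is determined by $E'$ of them and we are in the first case.

Otherwise, for some $l\in X$ the corresponding homogeneous system has a nonzero solution $\phi$. The system has integer coefficients, so we can take $\phi$ integral with greatest common divisor $1$. Group the monomials of $P$ by the value of $\langle m,l\rangle$. Then $\langle m,\phi\rangle$ is constant on each group. If the value is one of the $\mu$, this constant is $0$. In every other group the $c_m$ add up to $0$. This proves \eqref{symmetry}.
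\end{proof}

\section{Trees}

We will rule out \eqref{symmetry} for trees by looking at $\omega=i$ and $s$ near $0$.

\begin{definition}
A {\bf selection} on a tree is a map $\pi$ that assigns to each vertex one of the edges incident to it. We write $A(\pi)$ for the set of edges that are selected by both of their ends or by neither.
\end{definition}

\begin{lemma}\label{selection_formula}
For a tree we have
\[
P(z)=\frac1{\prod_vd_v}\sum_\pi\ \prod_{e\in A(\pi)}(1-z_e^2)\prod_{e\notin A(\pi)}(1+z_e^2).
\]
\end{lemma}
\begin{proof}
Let $t_e=(1+z_e^2)/(1-z_e^2)$. The diagonal entry of $M$ at $v$ is the sum of the $t_e$ over the edges at $v$. The square of the off-diagonal entry belonging to $e$ is $t_e^2-1$.

On a tree, only products of disjoint transpositions along edges contribute to $\det M$. We expand the diagonal entries and let a transposed pair of vertices select its common edge. This sorts the terms by selections. An edge selected once contributes $t_e$, and an edge that is not selected contributes $1$. An edge selected twice contributes $t_e^2-(t_e^2-1)=1$. Now apply Lemma \ref{vertex_formula}.
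\end{proof}

\begin{lemma}\label{twist}
Let $G$ be a quantum tree and $O$ a nonempty set of edges. Let $\zeta_O$ be obtained from $P$ by substituting $z_e^2=-e^{-2sl_e}$ for $e\in O$ and $z_e^2=e^{-2sl_e}$ for $e\notin O$. Then $\zeta_O\ne\zeta$.
\end{lemma}
\begin{proof}
Let $n(A)$ be the number of selections with $A(\pi)=A$. To a selection we attach the $\F_2$-valued function $\hat\pi$ on incident pairs $(v,e)$ that is $1$ exactly when $\pi(v)=e$. It solves the system
\begin{equation}\label{mod2}
\sum_{e\sim v}\hat\pi(v,e)=1,\qquad
\hat\pi(u,e)+\hat\pi(v,e)=1+\mathbf 1_A(e)\quad\text{for }e=uv .
\end{equation}
The difference of two solutions is a cycle modulo $2$. So the system has at most one solution, and $n(A)\le1$.

Let $\triangle$ denote the symmetric difference. By Lemma \ref{selection_formula},
\[
\frac{\prod_vd_v}{2^E}\,e^{s\LL}\zeta_O(s)
=\sum_A n(A)\prod_{e\in A\triangle O}\sinh(sl_e)\prod_{e\notin A\triangle O}\cosh(sl_e).
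\]
The coefficient of $s$ on the right is $\sum_el_e\,n(O\triangle\{e\})$. If $\zeta_O=\zeta$, this coefficient is $\LL$ by Lemma \ref{at_zero}. As $n\le1$, it follows that for every edge $e$ there is a selection $\pi_e$ with $A(\pi_e)=O\triangle\{e\}$.

We claim that $\pi_e(v)=e$ for each end $v$ of $e$. This is clear if $v$ is a leaf. Otherwise let $e'\ne e$ be an edge at $v$. Adding $1$ to $\hat\pi_e$ at $(v,e)$ and at $(v,e')$ gives a solution of \eqref{mod2} for $O\triangle\{e'\}$, which must be $\hat\pi_{e'}$. This function has only one nonzero value at $v$, so $\pi_e(v)\in\{e,e'\}$. Since $d_v\ge3$ there are at least two choices for $e'$, and the claim follows.

Thus $e\in A(\pi_e)=O\triangle\{e\}$, which means $e\notin O$. This holds for every $e$, contradicting $O\ne\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trees}]
Let $G'$ be isospectral to $G$. It is a tree of the same total length by Lemma \ref{at_zero}. For a tree, Lemmas \ref{vertex_formula} and \ref{at_zero} give
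\[
\zeta'(0)=\frac{2\LL}{\Pi},\qquad\text{where}\quad \Pi=\prod_vd_v\,2^{1-d_v}.
\]
So $\Pi$ is the same for $G$ and $G'$. Leaves contribute $1$ to $\Pi$, and for $d\ge3$ we have
\[
(1/2)^{d-2}\le d\,2^{1-d}\le(3/4)^{d-2}.
\]
In a tree with $j$ leaves the numbers $d_v-2$ of the other vertices add up to $j-2$. If $G$ and $G'$ have $j$ and $j'$ leaves, we obtain $(1/2)^{j-2}\le(3/4)^{j'-2}$, hence $j'-2\le\frac52(j-2)$. Since $j\le E+1$, the number of edges of $G'$ satisfies
\[
E'\le2j'-3\le5(j-2)+1\le5E .
\]

Now fix the combinatorial tree underlying $G'$. The second case of Lemma \ref{dichotomy} cannot occur: for $\omega=i$ it would contradict Lemma \ref{twist}, with $O$ the nonempty set of edges on which $\phi$ is odd. So each combinatorial tree carries at most $(3^{11E})^{5E}$ isospectral length functions. There are at most $4^n$ trees with $n$ edges, hence at most $4^{5E+1}\le3^{8E}$ with at most $5E$ edges. The total is at most $3^{63E^2}\le e^{70E^2}$.
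\end{proof}

\begin{remark}
The Neumann condition at the leaves matters here. Take a star with two edges of length $a$ and two of length $b$, and impose the Dirichlet condition at one leaf of each pair. As $\tanh a+\coth a=2\coth2a$, its secular function is a multiple of $\sinh(2s(a+b))$. Such exchanges of Dirichlet and Neumann conditions are familiar from the examples in \cite{BPB09}, and we claim no novelty for this one.
\end{remark}

\section{Vertex degrees}

A deformation can be continued until some edges shrink to points. We will see that these edges have to be invisible, as in the last remark of Chapter 3, and that this restricts the degrees.

\begin{proof}[Proof of Theorem \ref{degrees}]
Suppose there are infinitely many such length functions, so that \eqref{symmetry} holds. With $\omega=e^{-st}$ it says that $l+t\phi$ has the secular determinant $\zeta$ for all $t$. We may assume that $\phi$ has a negative entry. Let $t_0>0$ be the first time at which some $l_e+t\phi_e$ vanishes, and let $B$ be the set of edges for which it does.

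For $s>0$ we evaluate at $t=t_0-\varepsilon$ and $s/\varepsilon$, and let $\varepsilon\to0$. Then $\zeta(s/\varepsilon)\to1$. So $P=1$ when $z_e=e^{-s|\phi_e|}$ on $B$ and $z_e=0$ off $B$. By Lemma \ref{vertex_formula} this value of $P$ is a product over the connected components $C$ of $B$ of the factors
\[
\zeta_C(s)=\frac{\prod_{e\in C}(1-z_e^2)}{\prod_{v\in C}d_v}\,\det\big(M_C+\diag(d_v-m_v)\big).
\]
Here $M_C$ is the vertex matrix of $C$ and $m_v$ is the degree of $v$ in $C$. Each $\zeta_C$ is a polynomial in $e^{-s}$ with constant term $1$, so each is identically $1$.

Fix a component $C$, with $E_C\ge1$ edges, and let $n=\sum_{v\in C}(d_v-m_v)$. We let $s\to0$ and use the matrix tree theorem as in Lemma \ref{at_zero}. The limit of $\zeta_C$ is $0$ if $C$ has a cycle, and $2^{E_C}n/\prod d_v$ if $C$ is a tree. Thus $C$ is a tree and
\begin{equation}\label{degree_identity}
\prod_{v\in C}d_v=2^{E_C}n,\qquad\text{that is,}\qquad
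\prod_{v\in C}\frac{d_v}2=1+\sum_{v\in C}\Big(\frac{d_v}2-1\Big).
\end{equation}
The tree $C$ has $E_C+1$ vertices and no $d_v$ is divisible by $4$. Comparing powers of $2$, we see that at most one of these $d_v$ is odd. All the others are at least $6$.

Next we let $s\to-\infty$. The coefficient of $\prod_{e\in C}z_e^2$ in $\zeta_C$ is $\pm\prod_v(1-2m_v/d_v)$, and it must vanish. So some vertex has $m_v=d_v/2\ge3$. Then $C$ has at least three ends, and at least two of them have even degree in $\Gamma$. Hence $C$ contains $r\ge3$ vertices of even degree. Denote their degrees by $2\delta_1,\dots,2\delta_r$, so that $\delta_i\ge3$.

If $C$ contains no leaf of $\Gamma$, then all $d_v/2$ exceed $1$, and the product in the second form of \eqref{degree_identity} is larger than the right side. If $C$ contains a leaf, the identity reads $\prod\delta_i=2\sum\delta_i-2r+1$. This is impossible as well, since
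\[
\prod\delta_i\ge3^{r-1}\max_i\delta_i\ge3\sum\delta_i . \qedhere
\]
\end{proof}

\chapter{The size of leafless isospectral families}

This chapter proves the two halves of Theorem \ref{leafless}. All vertices now have degree at least $3$.

\section{An upper bound}

For large $s$ we can expand
\begin{equation}\label{trace}
-\log\zeta(s)=\sum_{n\ge1}\frac1n\operatorname{tr}(SZ)^n=\sum_p\mathcal A_p\,e^{-sl_p}.
\end{equation}
The last sum runs over the closed walks $p=(b_1,\dots,b_n)$. Here $l_p$ is the length of $p$, and $\mathcal A_p=\frac1n\prod_iS_{b_{i+1}b_i}$ with indices modulo $n$. A factor in this product is negative if $p$ backtracks at that step and positive otherwise. So $\mathcal A_p>0$ whenever the number of backtracks is even.

This positivity is the tool of \cite{Ru11}. We combine it with Parlier's idea \cite{Pa18} of repeatedly asking for the shortest length not yet accounted for.

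\begin{lemma}\label{next_edge}
Let $H$ be a proper subset of the edges. For $e\notin H$ let $D_H(e)\in[0,\infty]$ be the distance between the ends of $e$ along edges of $H$. If we remove from \eqref{trace} all walks contained in $H$, then the smallest length with a nonzero total coefficient is
\[
\lambda_H=\min_{e\notin H}\ \min\big(2l_e,\ l_e+D_H(e)\big).
\]
\end{lemma}
\begin{proof}
Every finite number in the minimum is the length of a closed walk not contained in $H$. Let $p$ be any shortest such walk, and let $e$ be its shortest edge outside $H$. Going back and forth on $e$ shows $l_p\le2l_e$.

If $p$ has at least two bonds outside $H$, it therefore consists of exactly two bonds and $l_p=2l_e$. A closed walk with two bonds has $0$ or $2$ backtracks.

If $p$ has only one bond outside $H$, the rest of $p$ is a shortest path in $H$ between the ends of $e$. Then $l_p=l_e+D_H(e)$ and there are no backtracks.

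In both cases $l_p=\lambda_H$ and $\mathcal A_p>0$, so these terms cannot cancel.
\end{proof}

\begin{proposition}
We have $N(\beta)\le(4\beta)^{4\beta}$.
\end{proposition}
\begin{proof}
Fix a spectrum, and hence $\zeta$. For each leafless graph with this spectrum we number the edges as follows. Given $H=\{e_1,\dots,e_i\}$, we choose for $e_{i+1}$ an edge that attains the minimum $\lambda_H$.

We claim that $\zeta$ and the combinatorial graph with its numbered edges determine all the lengths. Suppose the lengths on $H$ are known. Then so are $D_H$ and all terms of \eqref{trace} that come from walks in $H$. By Lemma \ref{next_edge} we know $\lambda_H$. The function $t\mapsto\min(2t,t+D_H(e_{i+1}))$ is strictly increasing, so we know the length of $e_{i+1}$. The claim follows by induction.

It remains to count graphs with numbered edges. Such a graph is given by a partition of the $2E$ half edges into $V$ nonempty sets, and there are at most $V^{2E}/V!\le e^VV^{2E-V}$ of these. From $2E\ge3V$ and $E=V+\beta-1$ we get $V\le2\beta-2$ and $2E-V\le4\beta-4$. Summing over $V$ gives at most $e^{2\beta}(2\beta)^{4\beta}\le(4\beta)^{4\beta}$.
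\end{proof}

\section{A lower bound}

It is well known that the incidence graphs of block designs with the same parameters are isospectral, and that there are very many designs \cite{Wi74}. The following pigeonhole version of this idea needs no existence theorem for designs.

\begin{proposition}
We have $N(\beta)\ge\beta^{(1/2-o(1))\beta}$.
\end{proposition}
\begin{proof}
Fix $k\ge3$. For $h>k$ we take $h$ points and a sequence of $n=h+h^2$ subsets of size $k$. The first $h$ subsets are the intervals $\{i,\dots,i+k-1\}$ modulo $h$, and the other $h^2$ are arbitrary. We join each subset to its points by edges of length $1$. The resulting bipartite graph is connected, its degrees are at least $k$, and its first Betti number is
\[
\beta_h=nk-n-h+1=(k-1)h^2+O_k(h).
\]
Given a large $\beta$, we take the largest $h$ with $\beta_h\le\beta$ and attach $\beta-\beta_h=O_k(h)$ loops of length $2$ at the first point.

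Let $B$ be the $h\times n$ incidence matrix. Eliminating the subsets from the vertex matrix gives the factor $(k\coth s)^n$. Apart from the fixed contribution of the loops, it leaves the matrix
\[
\coth s\cdot\diag(BB^T)-\frac{\csch^2s}{k\coth s}\,BB^T ,
\]
where $\diag(BB^T)$ is the diagonal part. So the spectrum depends only on $BB^T$.

The $h^2$ entries of $BB^T$ are nonnegative integers with sum $nk^2$, so this matrix takes at most $2^{nk^2+h^2}$ values. There are $\binom hk^{h^2}$ sequences, and at most $(n+h)!$ of them lie in one isometry class. Hence
\[
\log N(\beta)\ge h^2\log\binom hk-\log (n+h)!-O_k(h^2)=(k-2)h^2\log h-O_k(h^2).
\]
Since $\beta\log\beta\sim2(k-1)h^2\log h$, we obtain
\[
\liminf_{\beta\to\infty}\frac{\log N(\beta)}{\beta\log\beta}\ge\frac{k-2}{2(k-1)} .
\]
Now let $k\to\infty$.
\end{proof}

\begin{remark}
These graphs have shortest edge length $1$ and total length $\LL\sim k\beta/(k-1)$. So they give families of size $e^{(1/2-o(1))\LL\log\LL}$, and the order $\LL\log\LL$ in the bound of \cite{Ru11} cannot be lowered.
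\end{remark}

\end{document}
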